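\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\cV}{\mathcal V}
\newcommand{\e}{\varepsilon}
\newcommand{\diam}{\operatorname{diam}}
\allowdisplaybreaks

\begin{document}
\title{Noise-driven spreading laws for stochastic thin-film equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Stochastic thin-film equation, Tanner's law, no-slip condition, Stratonovich noise, zero contact angle, stochastic conservation law}
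\subjclass[2020]{60H15, 76A20, 35K65, 35B25, 35R35}

\begin{abstract}
We prove that coloured Stratonovich noise changes the exponent in the spreading law of a thin viscous droplet. For mobility $h^n$ with $2<n\le 3$, mass $M$ and noise intensity $\sigma$, the expected width is comparable to $(\sigma^2M^{n-2}t)^{1/n}$ on an intermediate range of times, which covers arbitrarily many decades if the droplet is small or the noise is strong. The constants depend on $n$ alone. In the no-slip case, Tanner's law $t^{1/7}$ is thus replaced by $t^{1/3}$. The result applies to every zero-contact angle martingale solution if $n<3$, and to droplets on a precursor film if $n=3$. It follows from a quantitative convergence theorem: as surface tension vanishes, solutions approach the unique solution of a stochastic conservation law. The proof combines $H^{-1}$-monotonicity of the noise with entropy estimates and, for $n=3$, a logarithmic cut-off in the film height.
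\end{abstract}
\maketitle

\section{Introduction}

The subject of this paper is the speed at which a droplet spreads under the stochastic thin-film equation
\begin{equation}\label{eq:h}
\mathrm dh=-(h^nh_{xxx})_x\dd t+(h^{n/2}\circ \mathrm dW)_x
\end{equation}
on a circle of length $L$. The film height $h\ge0$ is driven by surface tension and by thermal noise. The exponent $n=3$ describes no slip at the substrate, $n=2$ Navier slip, and $2<n<3$ weak slippage.

Without noise, a droplet of mass $M$ spreads on the length scale $(M^nt)^{1/(n+4)}$, see \cite{Bernis} for $2\le n<3$. For $n=3$ this is Tanner's law $t^{1/7}$ \cite{Tanner}. It carries a logarithmic correction involving a microscopic length \cite{GO}, and the contact line is pinned when that length tends to zero \cite{KRV}.

Stochastic thin-film equations were introduced by Davidovitch, Moro, and Stone \cite{DMS} and by Gr\"un, Mecke, and Rauscher \cite{GMR}. On the basis of simulations and a scaling argument, it was predicted in \cite{DMS} that noise eventually dominates surface tension and changes the spreading exponent. For $n=3$ and white noise, the predicted value is $1/4$.

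The rigorous theory for coloured noise has concentrated on existence. It began with \cite{FG}, where a repulsive potential keeps the film positive. For \eqref{eq:h} with $n=2$, Gess and Gnann \cite{GG} constructed martingale solutions, and Gr\"un and Klein \cite{GK} obtained solutions with zero contact angle. The latter paper recalls the conjecture of \cite{DMS} and proposes $\alpha$-entropy estimates as a route to qualitative results. For nonlinear noise, positive data were treated in \cite{DGGG} and compactly supported data in \cite{DGGS,Sauerbrey}. An enlarged Stratonovich correction is studied in \cite{GK2}, and a Dirichlet form approach to the white-noise model in \cite{GOS}. We know of no earlier proof that the nonlinear noise in \eqref{eq:h} changes the spreading law of a droplet.

Our aim is to give such a proof and to identify the exponent. Let $\sigma^2$ be the pointwise variance of $W$ per unit time. For $2<n\le3$ and any nontrivial homogeneous coloured noise, we show that
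\begin{equation}\label{eq:law}
\E[\text{width of }h(t)]\asymp(\sigma^2M^{n-2}t)^{1/n}
\end{equation}
on an intermediate range of times, provided $\kappa=M^2/(\sigma^2L^4)$ is small. The constants do not depend on the covariance of the noise. In particular, the exponent for $n=3$ is $1/3$, even when the droplet is much wider than the correlation length. For $n=2$ there is no such effect.

In natural units, $\kappa$ is the coefficient of surface tension. For $\kappa=0$, equation \eqref{eq:h} becomes a stochastic conservation law of the kind studied in \cite{LPS,GS}. Deterministic limits of this type are delicate because fourth-order regularizations have no comparison principle; see Otto and Westdickenberg \cite{OW}. Here the noise supplies a substitute: in It\^o form, the conservation law is monotone in $H^{-1}$, and it is coercive precisely because $n\neq2$. Monotonicity methods have been used for other equations with Stratonovich gradient noise in \cite{EvR,CT}. Our two-point identity \eqref{eq:twopoint} is akin to the interaction identity of Golse and Perthame \cite{GP}.

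The main difficulty is that the film might form tall narrow peaks, in which surface tension transports mass however small $\kappa$ is. For $n<3$, the $\alpha$-entropies of \cite{BBD,BP}, in the stochastic form of \cite{GK,DGGS}, show that this transport is negligible. For $n=3$ they fail to do so by scaling. We therefore weight the $H^{-1}$-distance by a function of the film height that decreases from one to zero logarithmically slowly. This gains a factor $1/\log(1/\kappa)$ against a logarithmic entropy, and the noise terms created by the weight have a favourable sign.

Section~\ref{sec:prelim} fixes the setting and Section~\ref{sec:main} states the results. Section~\ref{sec:limit} treats the limit equation, Section~\ref{sec:entropy} the entropy estimates, and Section~\ref{sec:conv} the convergence. Appendix~\ref{app:ito} justifies the use of It\^o's formula.

\medskip\noindent\textbf{Notation:} We write $\T=\R/\Z$. Integrals without a domain are taken over $\T$, and $\|\cdot\|_p$ is the norm of $L^p(\T)$. Unless stated otherwise, $c,C$ and the constants implicit in $\lesssim$ depend only on $n$ and on the exponent $\gamma$ of Definition~\ref{def:sol}.

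\section{Preliminaries}\label{sec:prelim}

We make the following assumptions.
\begin{itemize}
\item[(H1)] The mobility exponent satisfies $2\le n\le3$.
\item[(H2)] $W=\sum_{k\in\Z}\lambda_kg_k\beta_k$, where $(g_k)$ is the real Fourier basis, the $\beta_k$ are independent Brownian motions, $\lambda_k=\lambda_{-k}$, and $0<\sum_k(1+k^4)\lambda_k^2<\infty$.
\item[(H3)] The initial datum is deterministic and nonnegative with mass $M>0$, and $\kappa:=M^2/(\sigma^2L^4)<1$. Here $\sigma^2=\sum_k\lambda_k^2g_k^2$, which is constant by (H2).
\end{itemize}
Define $u$ by
\begin{equation}\label{eq:scaling}
h(t,x)=\frac ML\,u\Big(\frac{\sigma^2M^{n-2}}{L^n}\,t,\frac xL\Big),
\end{equation}
and put $e_k(x)=\lambda_kg_k(Lx)/\sigma$. Then
\[
\sum_ke_k^2=1,\qquad\sum_ke_ke_k'=0,\qquad\nu:=\sum_k(e_k')^2\ \text{ is constant}.
\]
The correlation length of $W$ is $L/\sqrt\nu$. The covariance $q(z)=\sum_ke_k(x+z)e_k(x)$ does not depend on $x$, and $0\le1-q(z)\le\nu z^2/2$. Set
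\[
f(r)=r^{n/2},\qquad F(r)=(1+c_n)r^{n-1},\qquad c_n=\frac{(n-2)^2}{4(n-1)},
\]
so that $F'=(f')^2$. With rescaled Brownian motions, the It\^o form of \eqref{eq:h} is
\begin{equation}\label{eq:u}
\mathrm du=\partial_x\Big[\big(-\kappa J+\tfrac12F(u)_x\big)\dd t+\sum_ke_kf(u)\dd\beta_k\Big]\quad\text{on }[0,1]\times\T.
\end{equation}
The flux $J=u^nu_{xxx}$ is understood as the distribution
\begin{equation}\label{eq:J}
\langle J,\psi\rangle=\int u^nu_x\psi_{xx}+\tfrac{3n}2u^{n-1}u_x^2\psi_x+\tfrac{n(n-1)}2u^{n-2}u_x^3\psi .
\end{equation}

\begin{definition}\label{def:sol}
A \emph{solution} consists of a stochastic basis carrying the $\beta_k$ and an adapted, weakly continuous process $u$ of probability measures on $\T$. It satisfies $u(0)=u_0$, solves \eqref{eq:u} in the sense of distributions, and has the following regularity almost surely.
\begin{itemize}
\item[(a)] If $n<3$: for some fixed $\gamma\in(n,3)$, we have $\int_0^1D\dd t<\infty$, where
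\[
D=\int\Xi,\qquad \Xi=\big((u^{\gamma/2})_{xx}\big)^2+\big((u^{\gamma/4})_x\big)^4 .
\]
\item[(b)] If $n=3$: $u$ is weakly continuous in $H^1(\T)$ and lies in $L^2(0,1;H^2(\T))$. In this case we assume a precursor film, $u_0\ge\e$ for some $\e\in(0,1]$.
\end{itemize}
\end{definition}

Condition (a) is the regularity provided by $\alpha$-entropy estimates. It gives $u(t,x)\lesssim D(t)^{1/\gamma}|x-x_0|^{3/\gamma}$ near any zero $x_0$, hence a zero contact angle.

Such solutions are known to exist. For $n=2$ and $u_0\in H^1$, this is \cite[Theorem 3.1]{GK}. For $2<n<3$ and any probability measure $u_0$, it is \cite[Theorem 1.6]{DGGS} together with \cite[Corollary 1.5]{Sauerbrey}, and every $\gamma\in(n,3)$ is admissible. For $n=3$ and strictly positive $u_0\in H^1$, it is \cite[Theorem 2.2]{DGGG}. The solutions of that theorem satisfy $u\in H^2$ and $\int u^{-1}<\infty$ at almost all times. They are therefore positive at those times, and their flux agrees with \eqref{eq:J}. Uniqueness is not known, and our results hold for every solution.

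A \emph{primitive} of a probability measure $w$ on $\T$ is a function $\varphi$ on $\R$ with $\varphi_x=w$. Then $\varphi-x$ is periodic with oscillation at most one. We let $\|w-\tilde w\|_{-1}\le1$ be the $L^2(\T)$-distance of primitives with equal mean. The \emph{width} of $w$ is
\[
R(w)=\iint d(x-y)\dd w(x)\dd w(y),\qquad d(z)=z(1-z)\ \text{ for }z\in[0,1],
\]
with $d$ extended periodically. It lies between one half of the mean distance of two fluid particles and that mean distance. By Fourier expansion,
\begin{equation}\label{eq:R}
R(w)=\tfrac16-2\|w-1\|_{-1}^2,\qquad\text{hence}\qquad|R(w)-R(\tilde w)|\le2\|w-\tilde w\|_{-1}.
\end{equation}

\section{Main Results}\label{sec:main}

For $n>2$, let $v$ be the solution of
\begin{equation}\label{eq:v}
\mathrm dv=\partial_x\Big[\tfrac12F(v)_x\dd t+\sum_ke_kf(v)\dd\beta_k\Big],\qquad v(0)=u_0,
\end{equation}
driven by the same Brownian motions as $u$. This is the It\^o form of the conservation law obtained for $\kappa=0$. It is well posed by Proposition~\ref{prop:v}. Our error bound is
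\begin{equation}\label{eq:err}
\cE=\begin{cases}(1+\nu)\,\kappa^{\mu},\quad \mu=\dfrac{\gamma-n}{3(\gamma+3)},&n<3,\\[3mm]
\dfrac{K}{\log(1/\kappa)},\quad K=1+\nu+\log(1/\e)\;\E\big|\{u(1)>2\e\}\big|,&n=3.\end{cases}
\end{equation}
Note that $K\le1+\nu+\log(1/\e)$, and that no norm of $u_0$ enters.

\begin{theorem}\label{thm:conv}
Assume \textup{(H1)--(H3)} and $n>2$. Every solution $u$ satisfies
\[
\E\|u(\tau)-v(\tau)\|_{-1}^2\le C\cE\qquad\text{for all stopping times }\tau\le1 .
\]
In particular, $\mathbb P\big(\sup_{t\le1}\|u(t)-v(t)\|_{-1}\ge\alpha\big)\le C\cE/\alpha^2$ for all $\alpha>0$.
\end{theorem}

\begin{theorem}\label{thm:law}
Assume \textup{(H1)--(H3)} and $n>2$. There are $c_*,C_*>0$ depending only on $n$ such that every solution satisfies, for all $t\in[0,1]$,
\[
c_*t^{1/n}-C\sqrt{\cE}\;\le\;\E R(u(t))\;\le\;R(u_0)+C_*t^{1/n}+C\sqrt{\cE}.
\]
If instead $n=2$, then $\E R(u(t))\le R(u_0)+C\cE$ for all $t\in[0,1]$.
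\end{theorem}

By \eqref{eq:scaling}, the width of $h$ is $LR(u)$. Theorem~\ref{thm:law} therefore gives \eqref{eq:law} whenever
\[
L\big(R(u_0)+\sqrt{\cE}\big)\ll(\sigma^2M^{n-2}t)^{1/n}\le L .
\]
On this entire time interval, the deterministic length $(M^nt)^{1/(n+4)}$ is at most $L\kappa^{1/(n+4)}$.

For $n<3$ and a given noise shape, $\cE\to0$ as $\kappa\to0$, and $u_0$ may be a Dirac mass. For $n=3$, we have $\cE\to0$ if $\log(1/\e)=o(\log(1/\kappa))$. For thinner precursor films, the lower bound survives for the apparent support, up to a logarithm.

\begin{corollary}\label{cor:thin}
Let $n=3$. There is an absolute constant $c>0$ such that, if $\e\le c$ and $1+\nu\le c\log(1/\kappa)$, every solution satisfies
\[
\E\diam\{u(1)>2\e\}\ge c\min\Big\{1,\frac{\log(1/\kappa)}{\log(1/\e)}\Big\}.
\]
\end{corollary}

\section{An Existence Result for the Limit Equation}\label{sec:limit}

In this section $n>2$. We extend $f$ and $F$ by $f(r)=0$ and $F(r)=-F(-r)$ for $r<0$. Then $F'\ge(f')^2$, so the Cauchy--Schwarz inequality gives
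\[
Q(r,s):=(r-s)(F(r)-F(s))-(f(r)-f(s))^2\ge0\qquad(r,s\in\R).
\]
For $r,s\ge0$, expanding the products and using Young's inequality yields
\begin{equation}\label{eq:Q}
Q(r,s)\ge c_n(r^n+s^n)-rF(s)-sF(r),\qquad r^n\lesssim Q(r,s)+s^n .
\end{equation}

\begin{proposition}\label{prop:v}
For every probability measure $u_0$, equation \eqref{eq:v} has a unique adapted solution that is continuous in $H^{-1}$ and lies in $L^n(\Omega\times(0,1)\times\T)$. Each $v(t)$ is a probability measure. With constants depending only on $n$, we have for $t\le1$
\[
\E\int_0^t\!\!\int v^n\le Ct^{1/n},\qquad c_*t^{1/n}\le\E R(v(t))\le R(u_0)+C_*t^{1/n}.
\]
\end{proposition}

\begin{proof}
\emph{Existence and uniqueness.} Write $v=1+\eta_x$ with $\int\eta=0$. Let $V\subset\mathcal H$ be the mean-zero subspaces of $W^{1,n}(\T)$ and $L^2(\T)$, and let $\Pi$ be the projection onto $\mathcal H$. The equation for $\eta$ has drift $\mathcal A(\eta)=\frac12F(v)_x$ and noise coefficients $\mathcal B_k(\eta)=\Pi(e_kf(v))$. The drift is hemicontinuous and satisfies $\|\mathcal A(\eta)\|_{V'}\lesssim1+\|\eta\|_V^{n-1}$. Since $\sum_ke_k^2=1$,
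\begin{align*}
2\langle\mathcal A(\eta)-\mathcal A(\tilde\eta),\eta-\tilde\eta\rangle+\sum_k\|\mathcal B_k(\eta)-\mathcal B_k(\tilde\eta)\|_2^2&\le-\int Q(v,\tilde v)\le0,\\
2\langle\mathcal A(\eta),\eta\rangle+\sum_k\|\mathcal B_k(\eta)\|_2^2\le-c_n\int|v|^n+\int|F(v)|&\le-c\|\eta\|_V^n+C.
\end{align*}
These are the growth, monotonicity and coercivity hypotheses of the Krylov--Rozovskii theorem \cite{KR}, \cite[Theorem 4.2.4]{PR}. It provides a unique solution $\eta\in L^2(\Omega;C([0,1];\mathcal H))\cap L^n(\Omega\times(0,1);V)$.

\emph{A two-point identity.} Adding to $x+\eta$ a martingale that is constant in space, we obtain a primitive $\chi$ of $v$ with
\begin{equation}\label{eq:chi}
\mathrm d\chi=\tfrac12F(v)_x\dd t+\sum_ke_kf(v)\dd\beta_k .
\end{equation}
For $0<\ell\le1$, put $\Delta_\ell=\chi(\cdot+\ell)-\chi$ and $v^\ell=v(\cdot+\ell)$. If $\Psi\in C^2(\R)$ has a bounded second derivative, It\^o's formula gives
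\begin{equation}\label{eq:twopoint}
\E\int\Psi(\Delta_\ell)\Big|_0^t=\frac12\E\int_0^t\!\!\int\Psi''(\Delta_\ell)\Big[-Q(v^\ell,v)+2(1-q(\ell))f(v^\ell)f(v)\Big].
\end{equation}

\emph{Nonnegativity.} Choose $\Psi$ vanishing on $[0,\infty)$ and positive elsewhere, with $0\le\Psi''\le1$. Applying \eqref{eq:twopoint} to $\Psi(\cdot/\ell)$ gives
\[
\E\int\Psi(\Delta_\ell(t)/\ell)\le\frac\nu2\,\E\int_0^t\!\!\int\mathbf 1_{\{\Delta_\ell<0\}}f(v)f(v^\ell).
\]
As $\ell\to0$, we have $\Delta_\ell/\ell\to v$ almost everywhere. Since $f(v)=0$ on $\{v\le0\}$, it follows that $\mathbf 1_{\{\Delta_\ell<0\}}f(v)\to0$ in $L^2$, and the right-hand side tends to zero. Fatou's lemma and continuity in time show that $v(t)\ge0$ for all $t$.

\emph{The $L^n$-bound.} Take $\Psi(r)=r^2$. We have $\int\Delta_\ell(0)^2\le\int\Delta_\ell(0)=\ell$ and $2f(r)f(s)\le rs^{n-1}+sr^{n-1}$. Hence \eqref{eq:Q} and \eqref{eq:twopoint} give
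\[
2c_n\E\int_0^t\!\!\int v^n\le\ell+C\,\E\int_0^t\!\!\int(v^\ell+v^{-\ell})v^{n-1}.
\]
Average over $\ell\in(0,\ell_0)$, where $\ell_0=t^{1/n}$. As $v$ has unit mass, the averages of $v^{\pm\ell}$ are at most $1/\ell_0$. Young's inequality gives $C\ell_0^{-1}v^{n-1}\le c_nv^n+C'\ell_0^{1-n}v$. Thus $\E\int_0^t\!\int v^n\lesssim\ell_0+t\ell_0^{1-n}=2t^{1/n}$.

\emph{The width.} By It\^o's formula for $\|\eta\|_2^2$ and \eqref{eq:R}, the function $r(t)=\E R(v(t))$ is absolutely continuous, with
\begin{equation}\label{eq:rprime}
r'=2\,\E\Big[c_n\int v^n-\int F(v)+\sum_k\Big(\int e_kf(v)\Big)^2\Big].
\end{equation}
The last sum is at most $\int v^n$, so the upper bound follows from the $L^n$-bound.

For the lower bound, there is a point $y$ with $\int\operatorname{dist}(x,y)v(x)\dd x\le2R(v)$. At least half of the mass then lies within distance $4R(v)$ of $y$, and H\"older's inequality gives $\int v^n\gtrsim R(v)^{1-n}$. Also $c_nv^n-F(v)\ge\frac12c_nv^n-C$. By Jensen's inequality, $r'\ge cr^{1-n}-C$. Thus $(r^n)'\ge c$ whenever $r$ is below a fixed positive constant, and $r(t)^n\gtrsim t$ on $[0,1]$.
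\end{proof}

\section{Entropy Estimates}\label{sec:entropy}

For a smooth positive solution and $g(r)=r^nG''(r)$, It\^o's formula reads
\begin{equation}\label{eq:entropy}
\mathrm d\int G(u)+\kappa\int\Big(g(u)u_{xx}^2-\tfrac13g''(u)u_x^4\Big)\dd t=\frac\nu2\int g(u)\dd t+\mathrm d(\text{local martingale}).
\end{equation}
Here the Stratonovich correction has cancelled the term $\frac12\int G''(u)f'(u)^2u_x^2$. We need the consequences of \eqref{eq:entropy} with explicit dependence on $\kappa$, and for all solutions in the sense of Definition~\ref{def:sol}.

\begin{lemma}\label{lem:interp}
Let $n<3$ and $X=(1+D)^{1/(\gamma+3)}$. Whenever $D<\infty$, we have $\|u\|_\infty\lesssim X$, $\|u_x\|_4\lesssim X^{7/4}$, and
\begin{equation}\label{eq:Jbound}
|\langle J,\psi\rangle|\lesssim X^{n+3}\|\psi\|_\infty+X^{n+2}\|\psi_x\|_\infty+X^{n+5/4}\|\psi_{xx}\|_4 .
\end{equation}
\end{lemma}

\begin{proof}
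On $\{u>0\}$,
\begin{equation}\label{eq:pointwise}
|u_x|\lesssim u^{1-\gamma/4}\Xi^{1/4},\qquad|u_{xx}|\lesssim u^{1-\gamma/2}\Xi^{1/2}.
\end{equation}
Let $I$ be a unit interval carrying mass $m$, and let $N=\max_Iu$. Either $u\ge N/2$ on $I$, so that $N\le2m$, or $u$ falls from $N$ to $N/2$ on a subinterval of length $\ell\le2m/N$. In the second case, H\"older's inequality for $u^{\gamma/4}$ gives $N^\gamma\lesssim\ell^3\int_I\Xi$. Hence
\begin{equation}\label{eq:GN}
N^{\gamma+3}\lesssim m^3\Big(m^\gamma+\int_I\Xi\Big).
\end{equation}
With $m=1$, this gives the first two bounds. It also gives $\int u^p\lesssim X^{p-1}$ for $p\ge1$. By \eqref{eq:pointwise} and H\"older's inequality,
\begin{align*}
\int u^{n-2}|u_x|^3&\lesssim D^{3/4}\Big(\int u^{4n+4-3\gamma}\Big)^{1/4}\lesssim X^{n+3},\\
\int u^{n-1}u_x^2&\lesssim D^{1/2}\Big(\int u^{2n+2-\gamma}\Big)^{1/2}\lesssim X^{n+2},\\
\|u^nu_x\|_{4/3}&\lesssim D^{1/4}\Big(\int u^{2n+2-\gamma/2}\Big)^{1/2}\lesssim X^{n+5/4}.
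\end{align*}
Inserting these bounds into \eqref{eq:J} proves \eqref{eq:Jbound}.
\end{proof}

\begin{lemma}\label{lem:alpha}
Let $n<3$. Then $\kappa\,\E\int_0^1D\dd t\lesssim1+\nu$. Consequently,
\begin{equation}\label{eq:small}
\kappa\,\E\int_0^1X^{n+3}\dd t\lesssim(1+\nu)\kappa^{3\mu}.
\end{equation}
\end{lemma}

\begin{proof}
Let $s=\gamma-n\in(0,1)$. Choose smooth cut-offs $0\le\omega_j\le1$ with compact support in $(0,\infty)$, equal to one on $[1/j,j]$, with $|r^i\omega_j^{(i)}(r)|\lesssim1$ for $i\le2$. Define $G_j$ by $G_j''=r^{s-2}\omega_j$ and $G_j(0)=G_j'(\infty)=0$. Then $|G_j(r)|\lesssim r^s$ and $0\le g_j(r)\le r^{\gamma-2}$. Both exponents lie in $(0,1)$, so the integrals of these functions against any probability density are bounded.

Let $\tau\le1$ be a stopping time for which $\int_0^\tau D$ is bounded. Lemma~\ref{lem:chain} gives
\[
\kappa\,\E\int_0^\tau\!\!\int\Big(g_j(u)u_{xx}^2-\tfrac13g_j''(u)u_x^4\Big)\lesssim1+\nu .
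\]
By \eqref{eq:pointwise}, the integrand is dominated by $C\,\Xi$. On $\{u>0\}$ it converges to
\[
u^{\gamma-2}u_{xx}^2+\tfrac13(\gamma-2)(3-\gamma)u^{\gamma-4}u_x^4\gtrsim\Xi,
\]
and $\Xi=0$ almost everywhere on $\{u=0\}$. Letting $j\to\infty$ and then $\tau\uparrow1$ proves the first claim.

With $\theta=(n+3)/(\gamma+3)=1-3\mu$, we have $\kappa X^{n+3}=\kappa^{1-\theta}(\kappa(1+D))^\theta$. Jensen's inequality gives \eqref{eq:small}.
\end{proof}

\begin{lemma}\label{lem:log}
Let $n=3$. Uniformly in $m\ge1$,
\[
\kappa\,\E\int_0^1\!\!\int_{\{u\le m\}}\big(uu_{xx}^2+m^{-2}uu_x^4\big)\lesssim K .
\]
\end{lemma}

\begin{proof}
Take $G(r)=\log(1+m/r)$. Then $g(r)=m\,p(r/m)$, where
\[
p(s)=\frac{s(2s+1)}{(1+s)^2},\qquad p''(s)=-\frac{6s}{(1+s)^4}.
\]
Thus $0\le g(r)\le r$ and $g''\le0$. For $r\le m$, we have $g(r)\ge\frac34r$ and $-g''(r)\ge\frac38m^{-2}r$.

By Appendix~\ref{app:ito}, identity \eqref{eq:entropy} holds for $G(\cdot+\iota)$ with $0<\iota\le\e$. Use it up to a localizing time $\tau$ that bounds the norms in Definition~\ref{def:sol}(b). Since $G(r)=\log m+\log(1+r/m)-\log r$ and $u_0\ge\e$,
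\[
\int G(u_0+\iota)-\int G(u(\tau)+\iota)\le1+\int\log\big(1+u(\tau)/\e\big).
\]
The function $g_\iota(r)=r^3G''(r+\iota)$ satisfies $0\le g_\iota\le r$ and $|g_\iota''|\lesssim1/r$. For nonnegative $u\in H^2(\T)$, integration by parts gives $\int_{\{u>0\}}u_x^4/u^2\le9\int u_{xx}^2$. We may therefore let $\iota\to0$ by dominated convergence, and then let $\tau\uparrow1$. It remains to note that
\[
\int\log(1+u/\e)\le\log3+1+|\{u>2\e\}|\log(1/\e).\qedhere
\]
\end{proof}

\section{Convergence for Vanishing Surface Tension}\label{sec:conv}

Let $n>2$ until the end of Subsection~\ref{sub:cap}. Let $\chi$ be as in \eqref{eq:chi}, and let $\varphi$ be the primitive of $u$ determined by
\[
\mathrm d\varphi=\big(-\kappa J+\tfrac12F(u)_x\big)\dd t+\sum_ke_kf(u)\dd\beta_k,\qquad\varphi(0)=\chi(0).
\]
Fix a smooth even probability density $\rho$ supported in $[-1,1]$. For $\delta\in(0,1)$, write $w_\delta=\rho_\delta*w$ with $\rho_\delta=\delta^{-1}\rho(\cdot/\delta)$. Put
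\[
\psi=\varphi-\chi_\delta,\qquad\tau_0=1\wedge\inf\{t:\|\varphi(t)-\chi(t)\|_2\ge1\}.
\]
Then $\psi_x=u-v_\delta$. On $[0,\tau_0]$ we have $\|\psi\|_\infty\le3$, because $\psi$ has mean at most one in modulus and oscillation at most two.

If $n<3$, set $\Gamma\equiv1$. If $n=3$, let $H$ be large and set
\[
\Gamma(r)=\vartheta\Big(\frac{\log r}{\log H}\Big),\qquad\delta=H^{-1/4}.
\]
Here $\vartheta$ is a fixed smooth nonincreasing function that equals one on $(-\infty,1]$ and zero on $[2,\infty)$. Thus $\Gamma=1$ on $[0,H]$, $\Gamma=0$ on $[H^2,\infty)$, and $|\Gamma^{(j)}(r)|\lesssim r^{-j}/\log H$ for $j=1,2$. We study
\[
\cD=\int\Gamma(u)\psi^2+\cV,\qquad\cV=\|\chi-x\|_2^2-\|\chi_\delta-x\|_2^2\ge0 .
\]
For $\Gamma\equiv1$, this amounts to Kruzhkov's doubling of variables in the $L^2$-distance of the primitives.

Since $\chi$ is a primitive of a probability measure, $\int(\chi(x+z)-\chi(x)-z)^2\dd x\le|z|$ for $|z|\le1$. Hence $\cV\le\delta$ and $\|\chi-\chi_\delta\|_2^2\le\delta$. Also $|\{u>H\}|\le1/H$. On $[0,\tau_0]$ we obtain
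\begin{equation}\label{eq:equiv}
\cD(0)\le2\delta,\qquad\|\varphi-\chi\|_2^2\lesssim\cD+\delta .
\end{equation}
It\^o's formula gives
\begin{equation}\label{eq:dD}
\begin{gathered}
\mathrm d\cD=(\mathcal N+\kappa\mathcal S)\dd t+\mathrm d(\text{local martingale}),\\
\mathcal S=\big\langle J,(\Gamma'(u)\psi^2)_x-2\Gamma(u)\psi\big\rangle ,
\end{gathered}
\end{equation}
where $\mathcal N$ collects the terms produced by the noise.

\subsection{Estimate of the Noise Terms}

\begin{lemma}\label{lem:noise}
Suppose that $\nu\delta^2$ and, if $n=3$, also $1/H$ are smaller than a suitable constant. Let $Y=1+\int v^n$. On $[0,\tau_0]$,
\[
\mathcal N\lesssim\nu\delta^2Y\quad(n<3),\qquad\mathcal N\lesssim\big(\nu\delta^2+H^{-1/2}\big)Y+\frac{\nu}{\log H}\quad(n=3).
\]
\end{lemma}

\begin{proof}
\emph{Step 1: the identity.} Let $b_k=(e_kf(v))_\delta$ and
\[
B=\sum_ke_kb_k=(q\rho_\delta)*f(v),\qquad B_1=\sum_ke_k'b_k .
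\]
The noise coefficients of $\psi$ and $u$ are $e_kf(u)-b_k$ and $(e_kf(u))_x$. Below, $f$, $\Gamma$ and their derivatives are evaluated at $u$ unless another argument is shown. The contribution of $\int\Gamma(u)\psi^2$ to $\mathcal N$ is
\begin{align*}
&\int\Gamma\psi\,\big(F(u)-F(v)_\delta\big)_x+\int\Gamma\Big(f^2-2fB+\sum_kb_k^2\Big)\\
&\quad+\frac12\int\psi^2\Big(\Gamma'F(u)_{xx}+\Gamma''\big((f')^2u_x^2+\nu f^2\big)\Big)+2\int\psi\Gamma'\big(ff'u_x-Bf'u_x-B_1f\big).
\end{align*}
After an integration by parts, the third term equals
\[
-\int\psi(u-v_\delta)\Gamma'(f')^2u_x+\frac\nu2\int\psi^2\Gamma''f^2 .
\]
The contribution of $\cV$ is
\[
\int\Big(\big(f(v)^2-vF(v)\big)_\delta+v_\delta F(v)_\delta-\sum_kb_k^2\Big).
\]
Define $a,a_1,a_2$, all vanishing at zero, by
\[
a'=\Gamma(f')^2-r\Gamma'(f')^2+2\Gamma'ff',\qquad a_1'=\Gamma'(f')^2,\qquad a_2'=\Gamma'f'.
\]
Every remaining factor $u_x$ can now be integrated by parts. This gives $\mathcal N=\int I$, where
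\begin{align*}
I={}&-(u-v_\delta)a(u)+uF(v)_\delta+\Gamma(f^2-2fB)+\big(f(v)^2-vF(v)\big)_\delta\\
&-(1-\Gamma)\sum_kb_k^2+(1-\Gamma)\psi\,(F(v)_\delta)_x-(\psi v_\delta)_x\,a_1(u)+2(\psi B)_x\,a_2(u)\\
&-2\psi\Gamma'fB_1+\tfrac\nu2\psi^2\Gamma''f^2 .
\end{align*}

\emph{Step 2: moderate heights.} If $n<3$, or if $n=3$ and $u(x)\le H$, then $a(u)=F(u)$ and only the first line of $I$ is present. In that case
\[
I(x)=\int_\R\rho_\delta(z)\Big[-Q\big(u(x),v(x+z)\big)+2(1-q(z))f(u(x))f(v(x+z))\Big]\dd z .
\]
By \eqref{eq:Q}, the second term in the bracket is at most $C\nu\delta^2(Q+v(x+z)^n)$. For small $\nu\delta^2$, we conclude that $I\lesssim\nu\delta^2(v^n)_\delta$. This settles the case $n<3$.

\emph{Step 3: large heights.} Let $n=3$ and $u(x)>H$. Here $F(r)=\frac98r^2$ and $a'=\Gamma F'+\frac34r^2\Gamma'$. Since $\Gamma'\le0$,
\begin{equation}\label{eq:a}
a(u)=\Gamma(u)F(u)+\frac38\int_H^ur^2|\Gamma'(r)|\dd r .
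\end{equation}
The sign of the last term is what makes the cut-off compatible with the noise. From \eqref{eq:a} and $\int_H^u|\Gamma'|=1-\Gamma(u)\le1$, we obtain
\[
\Gamma f^2\le\tfrac89ua,\qquad\tfrac38H^2\le a\le\tfrac98u^2,\qquad|a_1|\lesssim a^{1/2},\qquad|a_2|\lesssim a^{1/4}.
\]
Next, $\int v=1$ implies $\int v^2\le Y^{1/2}$ and $\int v^{3/2}\le Y^{1/4}$. As $\sqrt\nu\le1/\delta$, it follows that
\[
v_\delta+|(v_\delta)_x|\lesssim\delta^{-2},\qquad F(v)_\delta+|(F(v)_\delta)_x|\lesssim\delta^{-2}Y^{1/2},\qquad|B|+|B_x|+|B_1|\lesssim\delta^{-2}Y^{1/4}.
\]
Moreover, $|\psi_x|\lesssim u$ and $|\Gamma'|f\lesssim u$. We also have $B\ge0$, because $q\ge0$ on $[-\delta,\delta]$.

Discard the nonpositive terms $-2\Gamma fB$, $(f(v)^2-vF(v))_\delta$ and $-(1-\Gamma)\sum_kb_k^2$. Using $a\lesssim ua^{1/2}$ for the term $v_\delta a$, we find
\[
I\le-\tfrac19ua+C\delta^{-2}u\big(a^{1/2}+Y^{1/2}\big)+\frac{C\nu u}{\log H}.
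\]
Now $a^{1/2}+Y^{1/2}\lesssim(a+Y)/a^{1/2}\lesssim(a+Y)/H$, and $\delta^{-2}H^{-1}=H^{-1/2}$. For large $H$, the part containing $a$ is absorbed by $-\frac19ua$. Thus
\[
I\lesssim H^{-1/2}uY+\frac{\nu u}{\log H}.
\]
Integrating this bound and that of Step 2, and using $\int u=1$, proves the lemma.
\end{proof}

\subsection{Estimate of the Surface Tension Terms}\label{sub:cap}

\begin{lemma}\label{lem:cap}
We have
\[
\kappa\,\E\int_0^{\tau_0}|\mathcal S|\dd t\lesssim\begin{cases}\delta^{-2}(1+\nu)\kappa^{3\mu},&n<3,\\ K\big((\log H)^{-1}+H^{10}\kappa^{1/4}\big),&n=3.\end{cases}
\]
\end{lemma}

\begin{proof}
If $n<3$, then $\mathcal S=-2\langle J,\psi\rangle$. By Lemma~\ref{lem:interp}, $\|\psi_x\|_\infty\lesssim X+\delta^{-1}$ and $\|\psi_{xx}\|_4\lesssim X^{7/4}+\delta^{-2}$. Hence $|\mathcal S|\lesssim\delta^{-2}X^{n+3}$, and \eqref{eq:small} applies.

Let $n=3$ and $g(r)=r^3\Gamma''(r)$. The function $g$ is supported in $[H,H^2]$. It has the form $r\,p(\log r/\log H)$ with $p=-\vartheta'/\log H+\vartheta''/(\log H)^2$. Therefore
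\begin{equation}\label{eq:g}
|g|\lesssim\frac r{\log H},\qquad|g'|\lesssim\frac1{\log H},\qquad|g''|\lesssim\frac1{r(\log H)^2}.
\end{equation}
For smooth $u$,
\[
\mathcal S=\int\psi^2g(u)u_xu_{xxx}+2\int\psi(\psi_x\Gamma'-\Gamma)u^3u_{xxx}.
\]
Integration by parts gives $\mathcal S=\mathcal S_1+\mathcal S_2$, where
\begin{align*}
\mathcal S_1&=-\int\psi^2\Big(g(u)u_{xx}^2-\tfrac13g''(u)u_x^4\Big),\\
\mathcal S_2&=\int\psi\psi_x\Big(\tfrac23g'(u)u_x^3-2g(u)u_xu_{xx}\Big)-2\int\big[\psi(\psi_x\Gamma'-\Gamma)u^3\big]_xu_{xx}.
\end{align*}
By density, this decomposition holds for all nonnegative $u\in H^2(\T)$.

For the first part of $\mathcal S_1$, use \eqref{eq:g} and Lemma~\ref{lem:log} with $m=H^2$. For the second part, cover $[H,H^2]$ by $O(\log H)$ intervals $[m/2,m]$. On each of them $u^{-1}\lesssim m^{-2}u$, so Lemma~\ref{lem:log} applies again. We obtain
\[
\kappa\,\E\int_0^{\tau_0}|\mathcal S_1|\dd t\lesssim\frac K{\log H}+\frac{K\log H}{(\log H)^2}\lesssim\frac K{\log H}.
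\]

The integrands of $\mathcal S_2$ vanish unless $u\le H^2$. On that set, $|\psi_x|\lesssim H^2$, $|\psi_x\Gamma'|\lesssim1$, and $|\psi_{xx}|\lesssim|u_x|+H$. By Young's inequality,
\begin{align*}
|\mathcal S_2|&\lesssim H^6\int_{\{u\le H^2\}}u\big(|u_{xx}|+|u_xu_{xx}|+|u_x|^3\big)\\
&\lesssim H^6\Big(\kappa^{1/4}\int_{\{u\le H^2\}}u\big(u_{xx}^2+u_x^4\big)+\kappa^{-3/4}\Big).
\end{align*}
Lemma~\ref{lem:log} with $m=H^2$ gives $\kappa\,\E\int_0^{\tau_0}|\mathcal S_2|\dd t\lesssim H^{10}\kappa^{1/4}K$.
\end{proof}

\subsection{Proof of the Main Results}

\begin{proof}[Proof of Theorem~\ref{thm:conv}]
Since $\|u-v\|_{-1}\le1$, we may assume that $\cE$ is as small as we wish. Choose
\[
\delta=\kappa^\mu\quad\text{if }n<3,\qquad H=\kappa^{-1/50}\quad\text{if }n=3.
\]
The smallness conditions of Lemma~\ref{lem:noise} then hold. By Proposition~\ref{prop:v}, $\E\int_0^1Y\dd t\lesssim1$.

Localize the martingale in \eqref{eq:dD} and apply Fatou's lemma to $\cD\ge0$. Lemmas~\ref{lem:noise} and~\ref{lem:cap}, together with \eqref{eq:equiv}, give
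\[
\E\|(\varphi-\chi)(\tau\wedge\tau_0)\|_2^2\lesssim\cE .
\]
The random variable on the left dominates $\|u(\tau)-v(\tau)\|_{-1}^2$. This is clear if $\tau\le\tau_0$, and if $\tau>\tau_0$ it equals one. For the last assertion, take $\tau$ to be the first time at which $\|u-v\|_{-1}\ge\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:law}]
For $n>2$, combine Theorem~\ref{thm:conv}, Proposition~\ref{prop:v} and \eqref{eq:R}.

For $n=2$, we have $f(u)=F(u)=u$. Let $\xi$ be the periodic primitive of $u-1$ with mean zero. As in \eqref{eq:rprime}, It\^o's formula gives
\[
\E R(u(t))-R(u_0)=2\,\E\int_0^t\Big[\sum_k\Big(\int e_ku\Big)^2-1+2\kappa\langle J,\xi\rangle\Big].
\]
The sum is at most $\int u\sum_ke_k^2=1$. The last term is bounded by \eqref{eq:Jbound} and \eqref{eq:small}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:thin}]
Let $S=\{u(1)>2\e\}$, and let $c_1>0$ be a small constant. If $\log(1/\e)\,\E|S|\ge c_1\log(1/\kappa)$, the claim follows from $\diam S\ge|S|/2$.

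Otherwise $\cE\le c+c_1$. For small $c$ and $c_1$, Theorem~\ref{thm:law} then gives $\E R(u(1))\ge c_*/2$. The mass outside $S$ is at most $2\e$, and $d\le\frac14$, so $R(u(1))\le\diam S+\e$. The claim follows.
\end{proof}

\noindent\textbf{Concluding remarks.} For coloured Stratonovich noise, these results confirm the prediction of \cite{DMS} that noise changes the spreading law, and they show that the new exponent is $1/n$. They do not address white noise, for which the value $1/4$ was proposed. Two further restrictions remain. First, $\kappa$ must be small in terms of the correlation length, so the limit $t\to\infty$ on the line with fixed mass and fixed finite correlation length is not covered. Second, for $n=3$ the two-sided law requires $\log(1/\e)\ll\log(1/\kappa)$. We do not decide whether noise moves a no-slip contact line when $\e\to0$ at fixed $\kappa$.

\appendix
\section{It\^o's Formula}\label{app:ito}

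All our applications of It\^o's formula follow one procedure. We mollify the equation in space, apply the scalar formula at each point, integrate over $\T$, integrate by parts, and remove the mollification. Once the drift terms converge in $L^1(0,1)$ almost surely, and the quadratic variations of the differences tend to zero, the stochastic integrals converge in probability.

For \eqref{eq:twopoint}, the limit is justified by $v\in L^n$ and the boundedness of $\Psi''$. For the quadratic functionals used when $n<3$, it is justified by Lemma~\ref{lem:interp} and $\int_0^1D<\infty$.

For the other functionals, we write
\[
J=(J_1)_x-J_2,\qquad J_1=u^nu_{xx},\qquad J_2=nu^{n-1}u_xu_{xx},
\]
with $J_1=J_2=0$ on $\{u=0\}$. This agrees with \eqref{eq:J} by the product rule.

If $n=3$, then almost surely $u$ is bounded and continuous, $u_{xx}\in L^2$, and $u_x\in L^4$ in space and time. For $\int G(u+\iota)$ and $\int\Gamma(u)\psi^2$, each surface tension term pairs $J_1\in L^2$ or $J_2\in L^{4/3}$ with a factor converging in $L^2$ or $L^4$, respectively. The noise terms are at most quadratic in $u_x$. Thus \eqref{eq:entropy} and \eqref{eq:dD} hold.

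It remains to treat the entropies for $n<3$, where $u$ need not be bounded in time.

\begin{lemma}\label{lem:chain}
Let $n<3$. Let $G$ be smooth and bounded on $[0,\infty)$, with $G''$ supported in $[r_1,r_2]\subset(0,\infty)$, and let $g=r^nG''$. Let $\tau\le1$ be a stopping time for which $\int_0^\tau D$ is bounded. Then
\[
\kappa\,\E\int_0^\tau\!\!\int\Big(g(u)u_{xx}^2-\tfrac13g''(u)u_x^4\Big)\le2\sup_w\Big|\int G(w)\Big|+\frac\nu2\,\E\int_0^\tau\!\!\int g(u),
\]
where the supremum runs over probability densities $w$.
\end{lemma}

\begin{proof}
Constants in this proof may depend on $G$. Let a superscript $\iota$ denote convolution at scale $\iota$ with $\varrho(y)=1/(\pi\cosh y)$. Up to time $\tau$, the stochastic integral in the expansion of $\int G(u^\iota)$ is a martingale. The drift is
\[
-\kappa\int P_\iota+\frac12\int G''(u^\iota)\Big[\sum_k\big((e_kf(u))^\iota_x\big)^2-u^\iota_xF(u)^\iota_x\Big],
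\]
where
\[
P_\iota=\big(G'''(u^\iota)(u_x^\iota)^2+G''(u^\iota)u^\iota_{xx}\big)J_1^\iota+G''(u^\iota)u_x^\iota J_2^\iota .
\]
By Lemma~\ref{lem:interp}, the second term of the drift is bounded by $C(1+\nu)(1+D)$ and tends to $\frac\nu2\int g(u)$.

At times when $D<\infty$, the function $u$ is continuous and locally of class $H^2$ on $\{u>0\}$. Hence
\[
\int P_\iota\to\int\big(g(u)u_{xx}^2+g'(u)u_x^2u_{xx}\big)=\int\big(g(u)u_{xx}^2-\tfrac13g''(u)u_x^4\big).
\]
By dominated convergence, it suffices to show $\int|P_\iota|\lesssim D$. This follows from the pointwise bound
\begin{equation}\label{eq:dom}
|P_\iota(x)|\lesssim\Lambda:=\int_\R\Xi(x+\iota y)\,\langle y\rangle^{-2}\dd y,\qquad\langle y\rangle=1+|y| .
\end{equation}

By translation and scaling, it is enough to prove \eqref{eq:dom} for $x=0$ and $\iota=1$, regarding $u$ as a function on $\R$. We may assume $r_1\le\int_\R\varrho u\le r_2$. The mass $m_j$ on $I_j=[j,j+1]$ then satisfies $m_j\lesssim e^{|j|}$. Since $|\varrho'|+|\varrho''|\lesssim\varrho$, both $u^\iota_x(0)$ and $u^\iota_{xx}(0)$ are bounded. H\"older's inequality gives
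\begin{equation}\label{eq:growth}
|u^{\gamma/4}(y)-u^{\gamma/4}(0)|\le\langle y\rangle^{5/4}\Lambda^{1/4},\qquad\text{hence}\qquad u(y)^\gamma\lesssim\langle y\rangle^5(1+\Lambda).
\end{equation}
By \eqref{eq:pointwise},
\[
|J_1|\lesssim u^{n+1-\gamma/2}\,\Xi^{1/2},\qquad|J_2|\lesssim u^{n+1-3\gamma/4}\,\Xi^{3/4}.
\]

\emph{Case 1: $\Lambda\le c_0$, with $c_0$ small.} The polynomial bound in \eqref{eq:growth} and H\"older's inequality give
\[
|u_x^\iota(0)|\lesssim\Lambda^{1/4},\qquad|J_1^\iota(0)|\lesssim\Lambda^{1/2},\qquad|J_2^\iota(0)|\lesssim\Lambda^{3/4}.
\]
Also by \eqref{eq:growth}, we have $u\ge r_1/4$ on $\{|y|\le y_0\}$, where $y_0=c\Lambda^{-1/5}$. There $|u_{xx}|\lesssim\Xi^{1/2}$. Split $\varrho$ by a smooth cut-off at $|y|\approx y_0$, and move both derivatives onto the kernel in the outer part. This gives
\[
|u^\iota_{xx}(0)|\lesssim\Lambda^{1/2}+e^{-y_0/4}\lesssim\Lambda^{1/2},
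\]
and \eqref{eq:dom} follows.

\emph{Case 2: $\Lambda\ge c_0$.} It suffices to prove $|J_1^\iota(0)|+|J_2^\iota(0)|\lesssim\Lambda$. By \eqref{eq:GN} and \eqref{eq:growth},
\[
\max_{I_j}u^{\gamma+i}\lesssim e^{i|j|}\langle j\rangle^5\Lambda
\]
holds for $i=0$ and $i=3$, and hence also for $i=1$. H\"older's inequality gives
\begin{align*}
\int_{I_j}|J_1|&\lesssim\big(\langle j\rangle^2\Lambda\big)^{1/2}\Big(m_j\max_{I_j}u^{2n+1-\gamma}\Big)^{1/2},\\
\int_{I_j}|J_2|&\lesssim\big(\langle j\rangle^2\Lambda\big)^{3/4}\Big(m_j\max_{I_j}u^{4n+3-3\gamma}\Big)^{1/4}.
\end{align*}
Since $\gamma>n$, we have $2n+1-\gamma<\gamma+1$ and $4n+3-3\gamma<\gamma+3$. Both integrals are therefore at most $Ce^{(1-c)|j|}\Lambda$ for some $c>0$. Summing against $\varrho\lesssim e^{-|j|}$ completes the proof.
\end{proof}

\end{document}
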